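\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Rough Paths Tangent to a Distribution:\\ A Short Proof of the Rolling Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cass, Driver and Litterer that Cartan's development identifies, up to explosion, the weakly geometric $p$-rough paths on a $d$-dimensional submanifold with those on $\R^d$, for $2\le p<3$. The proof rests on one criterion: a rough path is tangent to a distribution exactly when it solves a certain rough differential equation. The criterion comes from the product rule, and four substitutions in it account for constrained paths, parallel translation, development and horizontality. An example shows that the proviso on explosion is needed even for complete surfaces.
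\end{abstract}

\tableofcontents

\section{Introduction}

Lyons' theory of rough paths \cite{Lyons} gives a pathwise meaning to integrals and differential equations driven by very irregular signals. For $p\in[2,3)$ the signal is a pair $\bX=(x,\XX)$, where $\XX$ stands in for the second iterated integral of the path $x$. A basic test of any version of the theory on manifolds is whether it supports Cartan's development, which rolls a Riemannian manifold along a curve in $\R^d$. The stochastic development of Eells and Elworthy \cite{EE} and Malliavin \cite{Mal} is a standard construction of Brownian motion on a manifold.

After the abstract theory of \cite{CLL}, Cass, Driver and Litterer \cite{CDL} proposed a concrete definition. A weakly geometric rough path in $\R^N$ lies on a submanifold $M^d$ if its trace lies in $M$ and it integrates to zero every one-form that vanishes on $TM$. Their main result \cite[Theorems 6.17, 6.18 and Corollary 6.19]{CDL} is that parallel translation, followed by integration of the canonical one-form, gives one-to-one correspondences
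\[
WG_p(M,o)\;\longleftrightarrow\;\mathcal HWG_p(O(M),u_o)\;\longleftrightarrow\;WG_p(\R^d,0)
\]
between rough paths on $M$, horizontal rough paths on its frame bundle, and rough paths on $\R^d$. The second correspondence must be read up to explosion. This proviso appears in \cite[Theorem 6.13]{CDL} but is omitted from \cite[Corollary 6.19]{CDL}. It is unnecessary for compact $M$. It is plainly necessary for an open disc, and we show that completeness does not remove it. We prove the theorem for every embedded $M$, with the exact range of the second map.

The proof in \cite{CDL} first develops a calculus on submanifolds: estimates for normal components, a covariant formula for integrals, push-forwards, and several equivalent notions of solution. It then makes separate second-order computations for parallel translation, development and horizontality. Later treatments gain generality and use other machinery. Bailleul \cite{Bai} defines rough paths on Banach manifolds as solutions of rough differential equations (RDEs), and obtains their moving frame representation from smooth approximation and continuity of the It\^o--Lyons map. Armstrong, Brigo, Cass and Ferrucci \cite{ABCF} construct development for non-geometric paths from a calculus of controlled paths in charts. See also \cite{DS} for controlled paths on manifolds and \cite[Remark 3.10]{CDLF} for arbitrary $p$. We stay in the setting of \cite{CDL}.

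Our starting point is that lying on $M$ and being horizontal are conditions of the same kind: each says that a path is tangent to a distribution $D$. Let $Y$ be a family of vector fields in $D$, and let $\beta$ be a one-form with $Y\beta=I$ on $D$. For a smooth path it is a tautology that $\dot u\in D$ if and only if $\dot u=Y\beta(\dot u)$. Theorem \ref{thm:main} says that the same holds for rough paths. To prove it we integrate the ambient form $\nu=I-Y\beta$, once as it stands and once multiplied by the coordinate function. Nothing is split into tangential and normal parts. Moreover $\beta$ need only be a one-sided inverse of $Y$, so the redundant equations for projection and parallel translation are covered along with the equation for development.

The rolling theorem then reduces to linear algebra and uniqueness for RDEs. We never compute a derivative of the horizontal vector fields, the canonical form or the connection form. We use no charts, covariant derivatives, controlled paths, smooth approximations, continuity theorems or estimates for linear RDEs. From rough path theory we take only the existence of the Euclidean rough integral, and existence and uniqueness for RDEs with compactly supported coefficients.

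Several ingredients are borrowed, although no result of \cite{CDL} is assumed. Multiplying by the coordinate function and flipping tensor factors are used in \cite[Corollary 3.20, Remark 3.33]{CDL}. Lemma \ref{lem:along} is an ambient form of one implication in \cite[Theorem 4.5]{CDL}, and identifying the projection of a parallel translation by uniqueness follows \cite[Lemma 5.14]{CDL}. The closest precursors of Theorem \ref{thm:main} are \cite[Proposition 4.13, Theorem 6.11]{CDL}, which concern the full tangent bundle. For semimartingales, horizontality was expressed through the connection form by Shigekawa \cite{Shi}, and the squared distance is used to keep solutions on a submanifold in \cite[Section 1.2]{Hsu}. General invariance theorems for RDEs are in \cite{CM,Tappe}.

Section \ref{sec:back} states the Euclidean background. Section \ref{sec:tan} proves the tangency criterion and, as a by-product, the characterisation of constrained rough paths in \cite[Theorem 4.18]{CDL}. Section \ref{sec:roll} deduces the rolling theorem, as Theorems \ref{thm:hor} and \ref{thm:roll}. Appendix \ref{app:std} verifies two standard facts. Appendix \ref{app:ex}, which the proof does not use, contains the exploding example.

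\section{Background on Euclidean Rough Paths}\label{sec:back}

This section fixes notation and states the two rough path theorems that we quote.

\subsection{Notation}

All vector spaces are finite-dimensional and Euclidean, and all functions, vector fields and one-forms on them are smooth. Fix $T>0$, $p\in[2,3)$ and a control $\omega$, that is, a continuous superadditive function $\omega\ge0$ on $\{0\le s\le t\le T\}$ vanishing exactly on the diagonal. We write $u_{s,t}=u_t-u_s$, and $\top$ for the flip of tensor factors.

\begin{definition}[Weakly geometric rough paths]
$WG_p(F)$ is the set of continuous pairs $\bU=(u,\UU)$, with $u_t\in F$ and $\UU_{s,t}\in F\otimes F$, such that for $s\le v\le t$
\begin{gather*}
\UU_{s,t}=\UU_{s,v}+\UU_{v,t}+u_{s,v}\otimes u_{v,t},\qquad
\UU_{s,t}+\UU_{s,t}^\top=u_{s,t}\otimes u_{s,t},\\
|u_{s,t}|\le C\omega(s,t)^{1/p},\qquad |\UU_{s,t}|\le C\omega(s,t)^{2/p}.
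\end{gather*}
The path $u$ is the \emph{trace}. An extra argument, as in $WG_p(F,0)$, prescribes $u_0$. For a linear map $L$ we put $L_*\bU=(Lu,(L\otimes L)\UU)$.
\end{definition}

\begin{notation}
We write $f_{s,t}\simeq g_{s,t}$ if $|f_{s,t}-g_{s,t}|\le C\omega(s,t)^{3/p}$ for some $C$. For continuous functions it suffices to check this for small $t-s$. In formulas involving increments over $[s,t]$, all coefficients are evaluated at $u_s$.
\end{notation}

Since $3/p>1$, summing over fine partitions shows that an additive function which is $\simeq0$ vanishes. Applying this at level one and then at level two, two rough paths that agree up to $\simeq$ at both levels have the same increments.

For a $\Hom(W_1,W_2)$-valued function $h$ on an open subset of $F$, define $h'(y):F\otimes W_1\to W_2$ by $h'(y)[\eta\otimes w]=(\partial_\eta h)(y)w$. The product rule reads
\begin{equation}\label{eq:prod}
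(hk)'=hk'+h'(I\otimes k).
\end{equation}

\subsection{Integrals and differential equations}

A $W$-valued one-form is a function $\alpha$ with values in $\Hom(F,W)$. If it is defined near the trace of $\bU\in WG_p(F)$, put
\[
\alpha[\bU]_{s,t}:=\alpha\,u_{s,t}+\alpha'\,\UU_{s,t}.
\]
By (\ref{eq:prod}), and by Taylor's formula together with the symmetry of $f''$,
\begin{align}
(h\alpha)[\bU]_{s,t}&=h\,\alpha[\bU]_{s,t}+h'(I\otimes\alpha)\UU_{s,t},\label{eq:leib}\\
df[\bU]_{s,t}&\simeq f(u_t)-f(u_s).\label{eq:taylor}
\end{align}

\begin{theorem}[Rough integral; \cite{Lyons}, {\cite[Chapter 10]{FV}}]
There is a unique $\bZ=(z,\ZZ)\in WG_p(W,0)$, denoted $\int\alpha(d\bU)$, such that
\[
z_{s,t}\simeq\alpha[\bU]_{s,t},\qquad \ZZ_{s,t}\simeq(\alpha\otimes\alpha)\UU_{s,t}.
\]
\end{theorem}

\begin{definition}[RDE]
Let $\mathcal O\subset F$ be open, $Y:\mathcal O\to\Hom(W,F)$ and $\bZ\in WG_p(W)$. A path $\bU\in WG_p(F)$ with trace in $\mathcal O$ \emph{solves} $d\bU=Y(u)\,d\bZ$ if
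\begin{equation}\label{eq:rde}
u_{s,t}\simeq Yz_{s,t}+Y'(Y\otimes I)\ZZ_{s,t},\qquad \UU_{s,t}\simeq(Y\otimes Y)\ZZ_{s,t}.
\end{equation}
\end{definition}

\begin{theorem}[Existence and uniqueness; \cite{Lyons,Davie}, {\cite[Chapter 10]{FV}}, {\cite[Chapter 8]{FH}}]\label{thm:rde}
If $\mathcal O=F$ and $Y$ has compact support, the RDE has exactly one solution from each starting point.
\end{theorem}

The usual cut-off argument, recalled in Appendix \ref{app:std}, gives the local version.

\begin{corollary}[Maximal solutions]\label{cor:max}
For general $\mathcal O$ and $Y$, the RDE has at most one solution from $u_0\in\mathcal O$ on any interval $[0,T']$. Either it has one on $[0,T]$, or it \emph{explodes}: for some $\tau\in(0,T]$ it has one on every $[0,T']$ with $T'<\tau$, and $u([0,\tau))$ lies in no compact subset of $\mathcal O$.
\end{corollary}

\section{Rough Paths Tangent to a Distribution}\label{sec:tan}

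All the rough analysis is in this section. We define tangency, solve RDEs on submanifolds, and then prove the criterion that links the two.

\subsection{Geometric definitions}

Let $S\subset F$ be an embedded submanifold, not necessarily closed. By the tubular neighbourhood theorem \cite[Theorem 6.24]{Lee}, the map $(m,v)\mapsto m+v$ is a diffeomorphism from a neighbourhood of the zero section of the normal bundle onto an open set $\mathcal O\supset S$. Let $r:\mathcal O\to S$ be the retraction $r(m+v)=m$. Then $y-r(y)\perp T_{r(y)}S$, and for $m\in S$ the map $r'(m)$ is the orthogonal projection onto $T_mS$. Any function on $S$ extends to $\mathcal O$ by composition with $r$.

A \emph{distribution} is a smooth sub-bundle $D\subset TS$. A \emph{system in $D$} is a map $Y:S\to\Hom(W,F)$ with $Y(u)W\subset D_u$ for all $u$. The term $Y'(Y\otimes I)$ differentiates $Y$ only along $S$. Hence, for $\bU$ with trace in $S$, the conditions (\ref{eq:rde}) do not depend on how $Y$ is extended, and they define the RDE on $S$.

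\begin{definition}[Tangency]\label{def:tan}
A path $\bU\in WG_p(F)$ is \emph{tangent to $D$}, written $\bU\in WG_p(D)$, if its trace lies in $S$ and $\int\alpha(d\bU)=0$ for every vector-valued one-form $\alpha$, defined near $S$, that vanishes on $D$. We write $WG_p(S)$ for $WG_p(TS)$.
\end{definition}

Since $\alpha$ may be multiplied by a cut-off function equal to $1$ near the trace, it is equivalent to use only forms defined on all of $F$. Thus $WG_p(S)$ is the class of \cite[Definition 3.17]{CDL}. Clearly $WG_p(D)\subset WG_p(S)$.

\subsection{Differential equations on a submanifold}

\begin{lemma}[Integrals along solutions]\label{lem:along}
Let $Y$ be a system in $TS$, and let $\bU$, with trace in $S$, solve $d\bU=Y(u)\,d\bZ$. For every one-form $\alpha$ defined near $S$,
\begin{equation}\label{eq:along}
\begin{aligned}
\alpha[\bU]_{s,t}&\simeq(\alpha Y)z_{s,t}+(\alpha Y)'(Y\otimes I)\ZZ_{s,t},\\
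(\alpha\otimes\alpha)\UU_{s,t}&\simeq(\alpha Y\otimes\alpha Y)\ZZ_{s,t}.
\end{aligned}
\end{equation}
So $\int\alpha(d\bU)$ depends on $\alpha$ only through the values of $\alpha Y$ on $S$. It vanishes if $\alpha Y=0$ on $S$, and it has the increments of $\bZ$ if $\alpha Y=I$ on $S$.
\end{lemma}

\begin{proof}
Substitute (\ref{eq:rde}) in the left sides of (\ref{eq:along}), and note that by (\ref{eq:prod})
\[
\alpha Y'(Y\otimes I)+\alpha'(Y\otimes Y)=(\alpha Y)'(Y\otimes I).
\]
This last expression differentiates $\alpha Y$ only along $S$.
\end{proof}

\begin{proposition}[Solutions on $S$]\label{pro:exist}
If $Y$ is a system in $TS$, Corollary \ref{cor:max} holds with $S$ in place of $\mathcal O$.
\end{proposition}

\begin{proof}
Apply Corollary \ref{cor:max} to $Y\circ r$ on the tubular neighbourhood $\mathcal O$. We need only show that a solution starting in $S$ stays there. Let $\rho(y)=|y-r(y)|^2$. If $\xi\in T_{r(y)}S$, then
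\[
d\rho_y(\xi)=2\langle y-r(y),\,\xi-r'(y)\xi\rangle=0,
\]
because $\xi$ and $r'(y)\xi$ both lie in $T_{r(y)}S$. Thus $d\rho\,(Y\circ r)=0$ throughout $\mathcal O$. By (\ref{eq:taylor}) and Lemma \ref{lem:along}, applied on the open submanifold $\mathcal O$, we get $\rho(u_t)-\rho(u_s)\simeq0$. Hence $\rho(u_t)=\rho(u_0)=0$.
\end{proof}

\subsection{The tangency criterion}

\begin{theorem}[Tangency criterion]\label{thm:main}
Let $Y:S\to\Hom(W,F)$ be a system in $D$, extended in any way near $S$. Let $\beta$ be a $W$-valued one-form near $S$ with $Y\beta=I$ on $D$, and put $\nu=I-Y\beta$. For $\bU\in WG_p(F)$ with trace in $S$, the following are equivalent.
\begin{enumerate}
\item $\bU$ is tangent to $D$.
\item $\nu[\bU]_{s,t}\simeq0$ and $(I\otimes\nu)\UU_{s,t}\simeq0$.
\item $\bU$ solves $d\bU=Y(u)\,d\bZ$ with $\bZ=\int\beta(d\bU)$.
\item $\bU$ solves $d\bU=Y(u)\,d\bZ$ for some $\bZ\in WG_p(W,0)$.
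\end{enumerate}
If also $\beta Y=I$ on $S$, then the path $\bZ$ in item 4 must be $\int\beta(d\bU)$.
\end{theorem}

\begin{proof}
$(1\Rightarrow2)$ The form $\nu$ vanishes on $D$, so $\nu[\bU]_{s,t}\simeq0$. The form $y\otimes\nu(y)$ also vanishes on $D$. By (\ref{eq:leib}) with $h(y)w=y\otimes w$, this gives
\[
0\simeq u_s\otimes\nu[\bU]_{s,t}+(I\otimes\nu)\UU_{s,t}\simeq(I\otimes\nu)\UU_{s,t}.
\]

$(2\Rightarrow3)$ The first condition gives $\nu u_{s,t}=O(\omega(s,t)^{2/p})$. Since $\bU$ is weakly geometric,
\begin{equation}\label{eq:flip}
(\nu\otimes I)\UU_{s,t}+\big((I\otimes\nu)\UU_{s,t}\big)^\top=\nu u_{s,t}\otimes u_{s,t}\simeq0.
\end{equation}
So $Y\beta$ may be inserted in either factor of $\UU_{s,t}$, up to $\simeq$. Inserting it in the first factor, and then in the second, we find
\begin{align*}
(I\otimes\beta)\UU_{s,t}&\simeq(Y\beta\otimes\beta)\UU_{s,t}\simeq(Y\otimes I)\ZZ_{s,t},\\
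\UU_{s,t}&\simeq(I\otimes Y\beta)\UU_{s,t}\simeq(Y\otimes Y)\ZZ_{s,t}.
\end{align*}
Finally, $\nu[\bU]_{s,t}\simeq0$ and (\ref{eq:leib}) give
\[
u_{s,t}\simeq(Y\beta)[\bU]_{s,t}=Y\beta[\bU]_{s,t}+Y'(I\otimes\beta)\UU_{s,t}\simeq Yz_{s,t}+Y'(Y\otimes I)\ZZ_{s,t}.
\]
This is (\ref{eq:rde}).

$(3\Rightarrow4)$ is trivial. For $(4\Rightarrow1)$, a form $\alpha$ vanishing on $D$ has $\alpha Y=0$ on $S$, so Lemma \ref{lem:along} applies. The same lemma gives the last assertion.
\end{proof}

\begin{remark}\label{rem:ext}
One may always take $\beta=I$ and let $Y$ be the orthogonal projection onto $D$. Then item 3 and Lemma \ref{lem:along} show that, for $\bU\in WG_p(D)$, the integral $\int\alpha(d\bU)$ depends only on $\alpha|_D$. In particular, a one-form on $S$ can be integrated along $\bU\in WG_p(S)$ using any extension.
\end{remark}

\begin{remark}[Characterisation of $WG_p(S)$]
Take $D=TS$, $Y=r'$ and $\beta=I$. Then $\nu=d(\mathrm{id}-r)$, so by (\ref{eq:taylor}) the condition $\nu[\bU]_{s,t}\simeq0$ holds whenever the trace lies in $S$. On $S$, the maps $Y$ and $\nu$ are the tangential and normal projections $P$ and $Q$. Hence for such $\bU$,
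\[
\bU\in WG_p(S)\iff(I\otimes Q)\UU_{s,t}\simeq0\iff d\bU=P(u)\,d\bU,
\]
and by (\ref{eq:flip}) one may replace $I\otimes Q$ by $Q\otimes I$. Together with Remark \ref{rem:ext}, this recovers \cite[Theorem 4.18]{CDL}.
\end{remark}

\begin{corollary}[Rolling along a framed distribution]\label{cor:frame}
Suppose that each $Y(u):W\to D_u$ is an isomorphism with inverse $\beta(u)|_{D_u}$, and let $u_o\in S$. Then $\bU\mapsto\int\beta(d\bU)$ is a bijection from $WG_p(D,u_o)$ onto the set of $\bZ\in WG_p(W,0)$ for which the RDE $d\bU=Y(u)\,d\bZ$, $u_0=u_o$, does not explode. Its inverse sends $\bZ$ to the solution.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, a path $\bU$ with trace in $S$ solves the RDE driven by $\bZ$ if and only if $\bU\in WG_p(D)$ and $\int\beta(d\bU)=\bZ$. Now use Proposition \ref{pro:exist}.
\end{proof}

\section{Rolling and Unrolling}\label{sec:roll}

We now apply the criterion to a manifold and its frame bundle. Let $M$ be a $d$-dimensional embedded submanifold of $E=\R^N$ with the induced metric, and let $P(x)$ be the orthogonal projection onto $T_xM$.

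\subsection{The frame bundle}

Put $F=E\times\Hom(\R^d,E)$, let $\pi:F\to E$ be the linear projection, and set
\[
O(M)=\{(x,g)\in F:\ x\in M,\ P(x)g=g,\ g^*g=I\}.
\]
On $O(M)$ we have $gg^*=P(x)$. If $K\subset M$ is compact, then the part of $O(M)$ over $K$ is closed and bounded in $F$, hence compact.

At $u=(x,g)$, the canonical form and the Levi-Civita connection form are
\[
\theta(\xi,h)=g^*\xi\in\R^d,\qquad \varpi(\xi,h)=\tfrac12(g^*h-h^*g)\in so(d),\qquad(\xi,h)\in F.
\]
The standard horizontal and vertical vector fields are
\[
B(u)a=\big(ga,\,dP(ga)g\big),\qquad \mathcal V(u)A=(0,gA),\qquad a\in\R^d,\ A\in so(d).
\]
The following classical fact is checked in Appendix \ref{app:std}.

\begin{lemma}\label{lem:OM}
$O(M)$ is an embedded submanifold of $F$, and $(\theta,\varpi)$ maps each $T_uO(M)$ isomorphically onto $\R^d\times so(d)$, with inverse $(B,\mathcal V):(a,A)\mapsto Ba+\mathcal VA$.
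\end{lemma}

The \emph{horizontal distribution} $H\subset TO(M)$ is the kernel of $\varpi$, or equivalently the range of $B$. The horizontal lift of $P(x)\xi$, for $\xi\in E$, is
\[
V(u)\xi:=B(u)g^*\xi=\big(P(x)\xi,\,dP(P(x)\xi)g\big).
\]
Thus $V\pi=B\theta$ and $\pi V=P\circ\pi$ on $O(M)$. Each row of the following table therefore satisfies the hypothesis $Y\beta=I$ on $D$ of Theorem \ref{thm:main}. Rows (c) and (d) also satisfy $\beta Y=I$.
\[
\begin{array}{c|ccccc}
 &S&D&Y&\beta&\text{driver}\\ \hline
\text{(a)}&M&TM&P&I&\bX\\
\text{(b)}&O(M)&H&V&\pi&\pi_*\bU\\
\text{(c)}&O(M)&H&B&\theta&\int\theta(d\bU)\\
\text{(d)}&O(M)&TO(M)&(B,\mathcal V)&(\theta,\varpi)&\int(\theta,\varpi)(d\bU)
\end{array}
\]

\subsection{Parallel translation and horizontal paths}

The next definitions are those of \cite[Definitions 5.13 and 6.14]{CDL}.

\begin{definition}
A path $\bU\in WG_p(O(M))$ is a \emph{parallel translation} along $\bX\in WG_p(M)$ if $\pi u_0=x_0$ and
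\begin{equation}\label{eq:par}
d\bU=V(u)\,d\bX.
\end{equation}
It is \emph{horizontal} if $\int(\theta,\varpi)(d\bU)$ is a rough path in $\R^d\times\{0\}$, that is, if it equals $\iota_*\bZ$ for some $\bZ\in WG_p(\R^d,0)$, where $\iota a=(a,0)$. The horizontal paths starting at $u_o$ form the set $\mathcal HWG_p(O(M),u_o)$.
\end{definition}

If $\bU$ solves (\ref{eq:par}) for any $\bX\in WG_p(E)$, then $\hat\bX=\pi_*\bU$ solves
\begin{equation}\label{eq:proj}
d\hat\bX=P(\hat x)\,d\bX.
\end{equation}
This is (\ref{eq:along}) with $\alpha=\pi$, since $\pi V=P\circ\pi$ and $(P\circ\pi)'(V\otimes I)=P'(P\otimes I)$.

\begin{theorem}[Horizontal rough paths]\label{thm:hor}
For $\bU\in WG_p(O(M))$ the following are equivalent.
\begin{enumerate}
\item $\bU$ is tangent to $H$.
\item $\pi_*\bU\in WG_p(M)$, and $\bU$ is a parallel translation along $\pi_*\bU$.
\item For some $\bZ\in WG_p(\R^d,0)$,
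\begin{equation}\label{eq:dev}
d\bU=B(u)\,d\bZ.
\end{equation}
\item $\bU$ is horizontal.
\end{enumerate}
\end{theorem}

\begin{proof}
By row (b), item 1 holds exactly when $\bU$ solves (\ref{eq:par}) with $\bX=\pi_*\bU$. In that case $\pi_*\bU$ solves (\ref{eq:proj}), so it lies in $WG_p(M)$ by row (a). This proves $1\Leftrightarrow2$. Row (c) is $1\Leftrightarrow3$. By row (d), $\bU$ solves the RDE with vector fields $(B,\mathcal V)$ for exactly one driver starting at $0$, namely $\int(\theta,\varpi)(d\bU)$. For the driver $\iota_*\bZ$ that RDE is (\ref{eq:dev}), because $(B,\mathcal V)\iota=B$. This proves $3\Leftrightarrow4$.
\end{proof}

\subsection{The rolling theorem}

\begin{theorem}[Rolling and unrolling]\label{thm:roll}
Fix $u_o\in O(M)$ and let $o=\pi u_o$.
\begin{enumerate}
\item Every $\bX\in WG_p(M,o)$ has a unique parallel translation $\bU$ starting at $u_o$, defined on all of $[0,T]$. The map $\bX\mapsto\bU$ is a bijection from $WG_p(M,o)$ onto $\mathcal HWG_p(O(M),u_o)$, with inverse $\pi_*$.
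\item The map $\bU\mapsto\int\theta(d\bU)$ is a bijection from $\mathcal HWG_p(O(M),u_o)$ onto the set of $\bZ\in WG_p(\R^d,0)$ for which (\ref{eq:dev}), started at $u_o$, does not explode. Its inverse sends $\bZ$ to the solution of (\ref{eq:dev}).
\item If (\ref{eq:dev}) explodes at time $\tau$, then $\pi u([0,\tau))$ lies in no compact subset of $M$. On each $[0,T']$ with $T'<\tau$, the path $\bZ$ still corresponds to exactly one rough path on $M$ starting at $o$.
\end{enumerate}
In particular, for compact $M$ the composite of the maps in items 1 and 2 is a bijection from $WG_p(M,o)$ onto $WG_p(\R^d,0)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:hor}, $\mathcal HWG_p(O(M),u_o)=WG_p(H,u_o)$.

1. Let $\bX\in WG_p(M,o)$, and let $\bU$ be the maximal solution of (\ref{eq:par}) from $u_o$, given by Proposition \ref{pro:exist}. Then $\pi_*\bU$ solves (\ref{eq:proj}) from $o$. By row (a), so does $\bX$. Uniqueness gives $\pi_*\bU=\bX$ for as long as $\bU$ exists. Hence $u$ stays in the compact part of $O(M)$ over $x([0,T])$, and there is no explosion. By row (b), $\bU$ is tangent to $H$. Conversely, by Theorem \ref{thm:hor}, every $\bU\in WG_p(H,u_o)$ is the parallel translation along $\pi_*\bU\in WG_p(M,o)$.

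2. This is Corollary \ref{cor:frame} for row (c).

3. If $\pi u([0,\tau))$ lay in a compact subset of $M$, then $u([0,\tau))$ would lie in a compact subset of $O(M)$, contradicting explosion. For the second assertion apply items 1 and 2 on $[0,T']$.
\end{proof}

Corollary \ref{cor:frame} with $D=TS$ also gives the versions for parallelizable manifolds and for the full frame bundle \cite[Theorems 6.11 and 6.13]{CDL}.

\appendix

\section{Two standard facts}\label{app:std}

\begin{proof}[Proof of Corollary \ref{cor:max}]
Exhaust $\mathcal O$ by compact sets $K_k\subset\operatorname{int}K_{k+1}$ with $u_0\in\operatorname{int}K_1$, and choose $\chi_k\in C_c^\infty(\mathcal O)$ equal to $1$ near $K_k$. Two solutions on $[0,T']$ have their traces in some $K_k$. Both then solve the RDE for $\chi_kY$, so they agree by Theorem \ref{thm:rde}.

Let $\bU^k$ solve the RDE for $\chi_kY$, and let $\tau_k$ be the largest $t\le T$ with $u^k([0,t])\subset K_k$. On $[0,\tau_k]$ the path $\bU^k$ solves the RDE for $Y$. If some $\tau_k=T$, we are done. Otherwise $u^k_{\tau_k}\in\partial K_k$ for all $k$. By uniqueness these solutions extend one another and $\tau_k$ strictly increases. The RDE then explodes at $\tau=\lim\tau_k$.
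\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:OM}]
Let $e(x)$ be a smooth orthonormal frame over an open set $U\subset M$. The map $(x,k)\mapsto(x,e(x)k)$ sends $U\times O(d)$ onto the part of $O(M)$ over $U$, and it has the smooth left inverse $(x,g)\mapsto(x,e(x)^*g)$. So $O(M)$ is an embedded submanifold of dimension $d+\dim so(d)$.

Let $(\xi,h)$ be tangent at $(x,g)$. Differentiating $g^*g=I$ shows that $g^*h$ is skew, so it equals $\varpi(\xi,h)$. Using $P=gg^*$ and differentiating $Pg=g$ gives
\[
\xi=g\,g^*\xi,\qquad h=dP(\xi)g+g\,g^*h.
\]
These equations say that $B\theta+\mathcal V\varpi=I$ on $T_uO(M)$. A dimension count finishes the proof.
\end{proof}

\section{An exploding development on a complete surface}\label{app:ex}

Sufficient conditions for non-explosion in terms of bounded geometry are given in \cite{Dri}. Here we show that completeness is not sufficient. We use the fact, noted in \cite[Section 2.1]{Bai}, that pure area turns the frame at a rate given by the curvature. In this appendix $\pi$ denotes the number.

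Let $M\subset\R^3$ be the graph of $(y_1,y_2)\mapsto y_2\sin(2\pi e^{y_1})$. It is closed in $\R^3$, hence complete. It contains the $y_1$-axis, which is therefore a geodesic. At $m_n=(\log n,0,0)$ the tangent plane is $\R^2\times\{0\}$ and the Gauss curvature is $K(m_n)=-(2\pi n)^2$.

Let $T=\sum_{n\ge1}2n^{-2}$, and divide $[0,T)$ into consecutive intervals $I_n$ of length $2n^{-2}$. Define continuous real functions $\zeta,\lambda$ on $[0,T]$, starting at $0$, as follows. On the first half of $I_n$, $\lambda$ is constant and $\zeta$ changes linearly by $(-1)^{n-1}\log(1+1/n)$. On the second half, $\zeta$ is constant and $\lambda$ increases linearly by $\pi/|K(m_{n+1})|$.

The function $\lambda$ is Lipschitz. The function $\zeta$ has slope at most $n$ on $I_n$, and oscillation at most $1/n$ from the start of $I_n$ onwards. For $s\in I_n$, use the first bound if $t-s\le|I_{n+1}|$ and the second otherwise. This gives $|\zeta_{s,t}|\le\sqrt{2(t-s)}$. Hence, with $\omega(s,t)=t-s$ and any $p\in[2,3)$,
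\[
z_t=\zeta_te_1,\qquad \ZZ_{s,t}=\tfrac12\zeta_{s,t}^2\,e_1\otimes e_1+\lambda_{s,t}(e_1\otimes e_2-e_2\otimes e_1)
\]
defines $\bZ\in WG_p(\R^2,0)$.

Suppose that (\ref{eq:dev}) had a solution on $[0,T]$ starting from the standard frame at $m_1$, and write $B_i=Be_i$. Dividing (\ref{eq:rde}) by $t-s$ shows that $\dot u=\dot\zeta B_1(u)$ on the first half of $I_n$ and $\dot u=\dot\lambda\,[B_1,B_2](u)$ on the second half. By the structure equations \cite[Chapter III]{KN}, $[B_1,B_2]=\pm K\,\mathcal VJ$, where $J$ is the rotation of $\R^2$ through a right angle.

We claim that at the start of $I_n$ the base point is $m_n$ and $ge_1=(-1)^{n-1}(1,0,0)$. This holds for $n=1$. If it holds for $n$, then the first half of $I_n$ moves the base point along the axis to $m_{n+1}$. The second half fixes that point and turns the frame through the angle $\pm\pi$, which proves the claim for $n+1$. So $u$ is unbounded, contradicting its continuity on $[0,T]$. By Theorem \ref{thm:roll}, $\bZ$ corresponds to no rough path on $M$ over $[0,T]$.

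\begin{thebibliography}{99}

\bibitem{ABCF} J. Armstrong, D. Brigo, T. Cass and E. Ferrucci, \emph{Non-geometric rough paths on manifolds}, J. London Math. Soc. 106 (2022); arXiv:2007.06970.

\bibitem{Bai} I. Bailleul, \emph{Rough integrators on Banach manifolds}, Bull. Sci. Math. 151 (2019); arXiv:1403.3285.

\bibitem{CDL} T. Cass, B. K. Driver and C. Litterer, \emph{Constrained rough paths}, Proc. London Math. Soc. 111 (2015). Statement numbers refer to arXiv:1402.4529.

\bibitem{CDLF} T. Cass, B. K. Driver, C. Litterer and E. Ferrucci, \emph{A combinatorial approach to geometric rough paths and their controlled paths}, J. London Math. Soc. 106 (2022); arXiv:2112.08034.

\bibitem{CLL} T. Cass, C. Litterer and T. Lyons, \emph{Rough paths on manifolds}, in New Trends in Stochastic Analysis and Related Topics, World Scientific, 2012.

\bibitem{CM} L. Coutin and N. Marie, \emph{Invariance for rough differential equations}, Stochastic Process. Appl. 127 (2017); arXiv:1601.03535.

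\bibitem{Davie} A. M. Davie, \emph{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2007), abm009.

\bibitem{Dri} B. K. Driver, \emph{Global existence of geometric rough flows}, arXiv:1810.03708.

\bibitem{DS} B. K. Driver and J. S. Semko, \emph{Controlled rough paths on manifolds I}, Rev. Mat. Iberoam. 33 (2017); arXiv:1504.03308.

\bibitem{EE} J. Eells and K. D. Elworthy, \emph{Wiener integration on certain manifolds}, in Problems in Non-Linear Analysis (C.I.M.E., 1970), Cremonese, 1971.

\bibitem{FH} P. K. Friz and M. Hairer, \emph{A Course on Rough Paths}, Springer, 2014.

\bibitem{FV} P. K. Friz and N. B. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{Hsu} E. P. Hsu, \emph{Stochastic Analysis on Manifolds}, American Mathematical Society, 2002.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, Vol. I, Interscience, 1963.

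\bibitem{Lee} J. M. Lee, \emph{Introduction to Smooth Manifolds}, 2nd ed., Springer, 2013.

\bibitem{Lyons} T. J. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoam. 14 (1998), 215--310.

\bibitem{Mal} P. Malliavin, \emph{G\'eom\'etrie diff\'erentielle stochastique}, Presses de l'Universit\'e de Montr\'eal, 1978.

\bibitem{Shi} I. Shigekawa, \emph{On stochastic horizontal lifts}, Z. Wahrsch. Verw. Gebiete 59 (1982), 211--221.

\bibitem{Tappe} S. Tappe, \emph{Invariant submanifolds for solutions to rough differential equations}, arXiv:2403.10121.

\end{thebibliography}

\end{document}
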